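\documentclass[notitlepage,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{Truthful Multi-unit Auctions with Private Budgets:\\
Market Clearing Revenue up to One Budget}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A divisible good is sold to bidders with private values and private budgets.
Hafalir, Ravi, and Sayedi showed that their Sort-Cut auction, which is not
truthful, earns at least $R^*-b_{\max}$ in refined ex-post equilibria, where
$R^*$ is the market clearing revenue and $b_{\max}$ is the largest budget. We
obtain this revenue in dominant strategies, at every profile of types, with a
deterministic and truthful mechanism. No truthful mechanism can improve the
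coefficient of $b_{\max}$. The mechanism serves bidders in the order that
Pareto optimality requires, but may keep part of the supply. A truthful variant
always allocates the whole supply, is Pareto optimal apart from one bidder, and
earns at least $R^*-b_{\max}$ whenever $R^*\geq 3b_{\max}$.

\textbf{Keywords:} Multi-Unit Auctions, Private Budgets, Dominant Strategies
\end{abstract}

\section{Introduction}

Suppose that a search engine has a day's clicks on one keyword to sell. Every
advertiser knows what a click is worth to her and how much she can spend that
day. If the search engine knew these numbers too, it could post the price at
which demand meets supply. It would collect the market clearing revenue $R^*$,
which is the most that any single price can bring. But it has to ask for the
numbers, and an advertiser can lower the clearing price by claiming to have
less money than she does.\medskip

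Dobzinski et al. (2012) proved that with private budgets, no deterministic
auction is both truthful and Pareto optimal. Hafalir et al. (2009, 2012)
responded by relaxing both requirements. In their mechanism, Sort-Cut, bidders
may profit from overstating their types. Their main theorem says that revenue is
nevertheless at least $R^*-b_{\max}$ in every \emph{refined} ex-post Nash
equilibrium, where $b_{\max}$ is the largest budget. They also show that in
equilibrium all bidders but one are placed as Pareto optimality requires. To
play such an equilibrium, a bidder may have to tailor her announcement to those
of her rivals.\medskip

We show that truthfulness need not be given up. We introduce a deterministic
mechanism, \emph{Sort-Stop}, in which announcing the true value and the true
budget is a dominant strategy. Its revenue is at least $R^*-b_{\max}$ at every
profile of types, and it serves a bidder only if all bidders with higher values
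spend their entire budgets. Sort-Stop may leave some units unsold. A variant,
\emph{Residual Sort-Stop}, is also deterministic and truthful, always allocates
every unit, and misplaces at most one bidder. It earns at least $R^*-b_{\max}$
whenever no budget exceeds a third of $R^*$, and at least $R^*-2b_{\max}$ in all
cases.\medskip

The idea is to choose payments first and derive quantities from them. We go
through the bidders in decreasing order of value and collect their budgets. A
bidder is admitted if her value for the whole supply covers the money collected
so far plus the largest budget seen so far. That largest budget stands in for
her own, which she could manipulate. An admitted bidder pays her budget, up to a
limit that does not depend on it. Incentive compatibility then dictates how many
units she must get. The main step is to prove that these quantities never add
up to more than the supply.\medskip

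The revenue bound is the best of its form: no truthful mechanism guarantees
$R^*-\lambda b_{\max}$ for any $\lambda<1$, and a constant fraction of
$b_{\max}$ must be lost even in arbitrarily large markets. One case is left
open. We do not know whether a truthful mechanism that always allocates every
unit can also guarantee $R^*-b_{\max}$ when $R^*<3b_{\max}$. We show that a
mechanism that sets one bidder aside, as ours does, cannot, and that choosing
this bidder at random comes within a factor $1-2/n$ with $n$ bidders.\medskip

Section 2 defines the model and the mechanisms. Section 3 proves their
incentive, revenue, and efficiency properties. Section 4 contains the lower
bounds, and Section 5 lists open questions.

\subparagraph{Related Literature}

The closest work is Hafalir et al. (2009, 2012). The model, the benchmark
$R^*-b_{\max}$, the idea of Pareto optimality with one exception, and the plan
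of sorting by value and collecting budgets down to a cut all come from
them.\medskip

Borgs et al. (2005) give a truthful auction for private budgets whose revenue
approaches the best single-price revenue as the largest budget becomes
relatively small. Abrams (2006) improves the guarantee for a range of
parameters. Both auctions split the bidders at random and may leave units
unsold. Our guarantee needs no randomization. Borgs et al. also prove an
impossibility result for truthful auctions that allocate all units. It assumes
further axioms, including consumer sovereignty, which Residual Sort-Stop does
not satisfy.\medskip

For public budgets, Dobzinski et al. (2012) show that an adaptation of the
clinching auction of Ausubel (2004) is truthful and Pareto optimal, and that its
revenue also approaches the single-price optimum. Bhattacharya et al. (2010)
carry these properties over to private budgets by charging the announced budget
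with positive probability. This requires a utility of $-\infty$ for exceeding
the budget, and it is individually rational only in expectation. We allow any
negative utility, and individual rationality holds ex post. Baisa (2018)
obtains Pareto optimality with private budgets through iterated deletion of
weakly dominated strategies under full-support beliefs. Dobzinski and Paes Leme
(2014) and Lu and Xiao (2015) approximate a different objective, liquid welfare,
within constant factors. Zhang et al. (2026) study clinching and priority by
value in a blockchain setting. Minimum purchases, which our admission rule
implicitly imposes, also figure in their analysis. We know of no earlier
deterministic truthful mechanism for private budgets that guarantees
$R^*-O(b_{\max})$.\medskip

We use two classical tools. Our formula for quantities is the payment identity
of Myerson (1981), solved for the allocation. Setting one agent aside to absorb
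a surplus is a known way to balance the budget of a Groves mechanism; see Green
and Laffont (1979), Faltings (2005), and Nath and Sandholm (2016). Here the
surplus consists of goods instead of money.

\section{The Model and Sort-Stop}

A seller has $m$ divisible units. We take $m=1$, which amounts to multiplying
all values by $m$ and measuring quantities as fractions of the supply. The set
of bidders is $N=\{1,\dots,n\}$ with $n\geq2$. Bidder $i$ privately knows her
budget $b_i>0$ and her value $v_i>0$. If she receives the quantity $x$ and pays
$p$, her utility is $v_ix-p$ when $p\leq b_i$, and $-C$ otherwise, where
$0<C\leq\infty$. Let $b_{\max}=\max_{i\in N}b_i$.\medskip

A mechanism maps announced types to quantities $x_i\geq0$ with $\sum_ix_i\leq1$,
and to nonnegative payments $p_i$ that do not exceed the announced budgets. It
is \emph{truthful} if announcing her true type maximizes each bidder's utility,
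whatever the others announce. It is \emph{individually rational} if this utility
is always nonnegative.\medskip

For $I\subseteq N$ and $u\geq0$, the money that the bidders in $I$ are willing
to spend at price $u$ is
\[
D_I(u)=\sum_{i\in I:\ v_i\geq u}b_i .
\]
This function is nonincreasing and left-continuous in $u$.

\begin{definition}
The \emph{market clearing revenue} is $R^*=\max\{u: D_N(u)\geq u\}$.
\end{definition}

Since the supply is one, $R^*$ is also the market clearing price. It equals
$\max_u\min\{u,D_N(u)\}$, the best revenue from a single price.\medskip

We define Sort-Stop for any set $I\subseteq N$ of participants. Unless we say
otherwise, $I=N$. Rank the participants in decreasing order of announced value,
breaking ties by index. Let $S_i$ be the sum and $L_i$ the largest of the
budgets of those ranked above $i$. Both are zero for the first bidder.

\begin{definition}
The \emph{cap} of bidder $i$ is
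\[
c_i=\max\{c\geq0: D_{I\setminus\{i\}}(2c)\geq c\}.
\]
She is \emph{oversized} if $b_i>c_i$, or equivalently if
$D_{I\setminus\{i\}}(2b_i)<b_i$.
\end{definition}

The cap is the market clearing revenue from selling half of the supply to the
other participants. The inequality that defines it holds exactly for
$c\in[0,c_i]$.

\begin{definition}
In \emph{Sort-Stop}, bidder $i$ is \emph{admitted} if
\begin{itemize}
\item[(A1)] $v_i\geq S_i+L_i$, and
\item[(A2)] no bidder ranked above $i$ is oversized.
\end{itemize}
A bidder who is not admitted pays nothing. An admitted bidder pays
\begin{equation}\label{pay}
p_i=\min\{b_i,a_i\},\qquad\text{where}\quad
a_i=\min\Big\{c_i,\ \max\Big\{L_i,\frac{v_i-S_i}{2}\Big\}\Big\}.
\end{equation}
Let $P_i(b,u)$ be what $i$ would pay if she announced $(b,u)$ and the other
announcements were unchanged. Bidder $i$ receives
\begin{equation}\label{quantity}
x_i=\int_0^\infty\frac{P_i(b_i,\min\{u,v_i\})}{u^2}\,du .
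\end{equation}
\end{definition}

The integral is finite because $P_i(b_i,u)=0$ for small $u$. Indeed, (A1) fails
for small $u$ if there is another participant, and $c_i=0$ if there is none. To
interpret \eqref{quantity}, let the bidder raise her announced value from $0$ to
$v_i$. Each additional dollar that she is charged on reaching $u$ buys her $1/u$
units.\medskip

The next proposition collects the properties of payments on which truthfulness
rests. Its second part says that an affordable payment obtained by overstating
the budget is also obtained with the true budget.

\begin{proposition}\label{monotone}
Fix the announcements of the bidders other than $i$.
\begin{itemize}
\item[(i)] $P_i(b,u)$ is nondecreasing in $b$ and in $u$.
\item[(ii)] If $P_i(b',u)\leq b<b'$, then $P_i(b,u)=P_i(b',u)$.
\end{itemize}
\end{proposition}

\begin{proof}
See the Appendix.
\end{proof}

By part (i), $x_i>0$ if and only if $p_i>0$. We call such a bidder a
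\emph{winner}. The winners form an initial segment of the ranking, and only the
last of them can have money left.

\begin{proposition}\label{prefix}
If $j$ is admitted, then every bidder $i$ ranked above $j$ is admitted and pays
$b_i$.
\end{proposition}

\begin{proof}
We have $v_i\geq v_j\geq S_j+L_j\geq S_i+b_i+\max\{L_i,b_i\}$. This gives (A1)
for $i$, and also $(v_i-S_i)/2\geq b_i$. Condition (A2) for $j$ gives (A2) for
$i$, and also $c_i\geq b_i$. Hence $a_i\geq b_i$.
\end{proof}

Formula \eqref{quantity} is computed for each bidder separately, so we have to
check that the seller can deliver.

\begin{proposition}\label{feasible}
For all announcements, $\sum_{i\in I}x_i\leq1$.
\end{proposition}

\begin{proof}
See the Appendix.
\end{proof}

\begin{example}
Let the (budget, value) pairs be $(1,9)$, $(1,8)$, $(2,7)$, and $(1,2)$, so that
$R^*=4$. Nobody is oversized. The first three bidders pay their budgets, and the
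fourth is not admitted. Each of the first two would pay $1$ at any announced
value $u\geq5$ and nothing below it, so each receives $1/5$. The third would pay
nothing for $u<3$, $1$ for $3\leq u\leq4$, $(u-2)/2$ for $4\leq u\leq6$, and $2$
for $u\geq6$. She receives $\frac13+\frac12\ln\frac32$. The revenue is $4$, and
about $94$ percent of the supply is sold.

If instead all $n$ bidders have the type $(1,n)$, then each pays $1$ and
receives $1/n$. Thus Proposition \ref{feasible} can hold with equality.
\end{example}

Proposition \ref{feasible} also lets us define a mechanism that allocates every
unit.

\begin{definition}
Fix a \emph{residual bidder} $z\in N$ before the announcements are made.
\emph{Residual Sort-Stop} runs Sort-Stop on $I=N\setminus\{z\}$ and gives the
remaining quantity $1-\sum_{i\in I}x_i$ to $z$ free of charge.
\end{definition}

Throughout, $R^*$ and $b_{\max}$ refer to all $n$ bidders, including $z$.

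\section{Truthfulness, Revenue, and Near Pareto Optimality}

\subsection{Truthfulness}

A single argument covers all misreports, including simultaneous misreports of
the value and the budget.

\begin{theorem}\label{truthful}
Sort-Stop and Residual Sort-Stop are truthful and individually rational.
\end{theorem}

\begin{proof}
The residual bidder pays nothing and cannot affect the outcome. Consider a
participant $i$ with true type $(b,v)$ who announces $(b',v')$. Let
$p=P_i(b',v')$ and $g(u)=P_i(b',\min\{u,v'\})$. By Proposition
\ref{monotone}(i), $g(u)\leq p$ for all $u$.

Suppose that $p\leq b$. Since $v\int_v^\infty u^{-2}du=1$, her utility is
\begin{equation}\label{utility}
v\int_0^v\frac{g(u)}{u^2}\,du+v\int_v^\infty\frac{g(u)-p}{u^2}\,du .
\end{equation}
For the true announcement this equals
\[
U=v\int_0^v\frac{P_i(b,u)}{u^2}\,du\geq0 .
\]
For any other announcement with $p\leq b$, the second term of \eqref{utility} is
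nonpositive. To bound the first, put $w=\min\{u,v'\}$. Then
\[
g(u)=P_i(b',w)\leq P_i(b,w)\leq P_i(b,u).
\]
The first inequality follows from Proposition \ref{monotone}(i) if $b'\leq b$.
If $b'>b$, it follows from Proposition \ref{monotone}(ii), because
$P_i(b',w)\leq p\leq b$. Hence \eqref{utility} is at most $U$.

If $p>b$, her utility is $-C<U$.
\end{proof}

From now on we evaluate both mechanisms at the true types.

\subsection{Revenue}

The revenue bounds come from listing the reasons for which Sort-Stop can stop
collecting budgets.

\begin{proposition}\label{cases}
Let $R$ be the revenue of Sort-Stop on $I$, and let $q>0$. At least one of the
following holds.
\begin{itemize}
\item[(a)] Every $i\in I$ with $v_i\geq q$ pays $b_i$, so that $R\geq D_I(q)$.
\item[(b)] $R\geq q-b_{\max}$.
\item[(c)] Some $j\in I$ is oversized, and $R\geq D_{I\setminus\{j\}}(q)$.
\end{itemize}
\end{proposition}

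\begin{proof}
Suppose that (a) fails, and let $j$ be the highest-ranked participant with
$p_j<b_j$. Then $v_j\geq q$. All bidders above $j$ pay their budgets, so
$R\geq S_j+p_j$. None of them is oversized, since no payment exceeds the cap.
Thus (A2) holds for $j$, and there are three possibilities.

\begin{itemize}
\item Condition (A1) fails. Then $R\geq S_j>v_j-L_j\geq q-b_{\max}$.

\item Bidder $j$ is admitted and $p_j=\max\{L_j,(v_j-S_j)/2\}$. Then
$S_j+2p_j\geq v_j$, so $R\geq v_j-p_j\geq q-b_{\max}$.

\item Bidder $j$ is admitted and $p_j=c_j$. Then she is oversized. If
$c_j\geq q/2$, we get $R\geq c_j\geq q-c_j\geq q-b_{\max}$. Otherwise, let
$c=\min\{q/2,D_{I\setminus\{j\}}(q)\}$. Since
$D_{I\setminus\{j\}}(2c)\geq D_{I\setminus\{j\}}(q)\geq c$, we have
$c\leq c_j<q/2$. Hence $c=D_{I\setminus\{j\}}(q)$, and $R\geq c_j\geq c$ gives
(c).\qedhere
\end{itemize}
\end{proof}

Case (c) can arise only when one budget is a large part of the market.

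\begin{proposition}\label{thick}
Nobody is oversized in Sort-Stop if $R^*\geq2b_{\max}$, and nobody is oversized
in Residual Sort-Stop if $R^*\geq3b_{\max}$.
\end{proposition}

\begin{proof}
In both cases $2b_j\leq R^*$ for every $j\in I$, so
\[
D_{I\setminus\{j\}}(2b_j)\geq D_{I\setminus\{j\}}(R^*)
\geq R^*-b_j-\sum_{i\notin I}b_i\geq b_{\max}\geq b_j.\qedhere
\]
\end{proof}

We can now prove the main result.

\begin{theorem}\label{revenue}
The following hold at every profile of types.
\begin{itemize}
\item[(i)] Sort-Stop earns at least $R^*-b_{\max}$.
\item[(ii)] For every choice of $z$, Residual Sort-Stop earns at least
$R^*-b_{\max}$ if $R^*\geq3b_{\max}$, and at least $R^*-b_{\max}-b_z$ in any
case.
\item[(iii)] If $z$ is drawn uniformly from $N$, the expected revenue of
Residual Sort-Stop is at least $(1-2/n)(R^*-b_{\max})$.
\end{itemize}
\end{theorem}

\begin{proof}
Apply Proposition \ref{cases} with $q=R^*$, and recall that $D_N(R^*)\geq R^*$.

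For $I=N$, the three cases give revenues of at least $R^*$, $R^*-b_{\max}$, and
$R^*-b_j$. This proves (i).

For $I=N\setminus\{z\}$, they give at least $R^*-b_z$, $R^*-b_{\max}$, and
$R^*-b_z-b_j$. Proposition \ref{thick} excludes the last case when
$R^*\geq3b_{\max}$. This proves (ii).

For (iii), we may assume that $\rho=R^*-b_{\max}$ is positive. Choose
$y_i\in[0,b_i]$ such that $\sum_{i\in N}y_i=R^*$ and $y_i=0$ whenever $v_i<R^*$.
Let $y_h$ be the largest of these numbers, and let
$T=\sum_{i\neq h}y_i\geq\rho$. Take $z\neq h$. In cases (a) and (b) the revenue
is at least $\rho$. In case (c) it is at least $R^*-y_z-y_j\geq T-y_z$. In all
cases it is therefore at least $\rho(1-y_z/T)$. These bounds sum to $(n-2)\rho$
over $z\neq h$.
\end{proof}

One might expect Residual Sort-Stop to lose one budget through (A1) and a second
by ignoring $z$. The proof shows why it does not when $R^*\geq3b_{\max}$: these
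losses arise in different cases of Proposition \ref{cases}, so only the larger
of them counts. Note also that the randomized mechanism in (iii) is truthful for
each realization of $z$.

\subsection{Near Pareto Optimality}

Say that an outcome is \emph{ordered} on a set $I$ of bidders if, for all
$i,j\in I$,
\[
v_i>v_j\ \text{ and }\ x_j>0\quad\text{imply}\quad p_i=b_i .
\]
Dobzinski et al. (2012) show that an outcome is Pareto optimal if and only if it
allocates the whole supply and is ordered on $N$. By their impossibility
theorem, a deterministic truthful mechanism has to relax one of these two
conditions. Each of our mechanisms keeps one of them exactly and relaxes the
other.

\begin{theorem}\label{pareto}
\begin{itemize}
\item[(i)] The outcome of Sort-Stop is always ordered on $N$. If
$R^*\geq2b_{\max}$, the unsold quantity is at most $b_{\max}/R^*$.
\item[(ii)] Residual Sort-Stop always allocates the whole supply, and its
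outcome is always ordered on $N\setminus\{z\}$. If $R^*\geq3b_{\max}$, the
residual bidder receives at most $b_{\max}/R^*$.
\end{itemize}
\end{theorem}

\begin{proof}
The outcome is ordered on $I$ by Proposition \ref{prefix}. It remains to show
that $\sum_{i\in I}x_i\geq1-b_{\max}/R^*$ under the stated conditions. Under
them, nobody is oversized and the revenue $R$ is at least $R^*-b_{\max}$.

Take any $q>R+b_{\max}$, so that $q>R^*$. Cases (b) and (c) of Proposition
\ref{cases} are impossible. Hence every participant with value at least $q$ pays
her budget, and $D_I(q)\leq R$.

We claim that $x_i\geq p_i/q$ for all $i\in I$. If $v_i\leq q$, then
\eqref{quantity} gives $x_i\geq p_i/v_i\geq p_i/q$. If $v_i>q$, suppose that $i$
announces $(b_i,q)$. Since $q>2b_{\max}$, none of the numbers
$D_{I\setminus\{j\}}(2b_j)$ changes, so still nobody is oversized. The budgets
now ranked above $i$ have a sum $S\leq D_I(q)-b_i\leq R-b_i$. Thus
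$q-S>b_{\max}+b_i$, which gives (A1) and $(q-S)/2\geq b_i$. So
$P_i(b_i,q)=b_i$, and \eqref{quantity} gives $x_i\geq b_i/q$.

Summing over $I$ and letting $q$ decrease to $R+b_{\max}$, we obtain
\[
\sum_{i\in I}x_i\geq1-\frac{b_{\max}}{R+b_{\max}}\geq1-\frac{b_{\max}}{R^*}.
\qedhere
\]
\end{proof}

The quantity $b_{\max}/R^*$ is what the largest budget buys at the market
clearing price.\medskip

Part (ii) says that there is a threshold such that, with one exception, bidders
whose true values are above it exhaust their budgets and bidders whose true
values are below it get nothing. Hafalir et al. prove a statement of this form
for the equilibria of Sort-Cut. There the exception is the bidder who spends
part of her budget. Here the exception is $z$. There may also be one winner who
spends part of her budget, and she is correctly placed.

\section{Market Clearing Revenue and the Limits of Truthful Mechanisms}

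We now ask how close to $R^*$ any truthful mechanism can come. The mechanisms in
this section may leave units unsold. They may also be randomized, provided that
they never charge more than the announced budget. In that case quantities,
payments, and utilities stand for their expectations.

\begin{proposition}\label{scales}
In a truthful mechanism, fix the announcements of all bidders but one, and let
$\theta>0$ and $0<\delta\leq1$. There are arbitrarily large $t$ for which the
remaining bidder pays less than $\delta t$ when her type is $(t,\theta t)$.
\end{proposition}

\begin{proof}
Suppose that she pays at least $\delta t$ for all $t\geq t_0>0$. Let
$t_{k+1}=2t_k/\delta$, and let $x^k$ and $p^k$ be her quantity and payment at
type $(t_k,\theta t_k)$. Type $k+1$ can afford the outcome of type $k$, so
\[
\theta t_{k+1}(x^{k+1}-x^k)\geq p^{k+1}-p^k\geq\delta t_{k+1}-t_k
=\frac{\delta t_{k+1}}{2}.
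\]
Her quantity therefore grows by at least $\delta/(2\theta)$ at each step, and
eventually exceeds the supply.
\end{proof}

Call a bidder \emph{passive} if she is never charged and her announcement never
affects the outcome. The residual bidder is an example.

\begin{theorem}\label{lower}
Consider any truthful and individually rational mechanism for $n\geq2$ bidders.
In each of the following cases there is a profile at which its revenue is less
than $R^*-\lambda b_{\max}$.
\begin{itemize}
\item[(i)] $\lambda<1$.
\item[(ii)] $\lambda<2$, and the mechanism has a passive bidder. The profile can
be chosen with $R^*\geq2b_{\max}$.
\item[(iii)] $\lambda<2-\sqrt3$. The profile can be chosen with
$R^*\geq(n-1)b_{\max}$.
\end{itemize}
\end{theorem}

\begin{proof}
We may assume that $\lambda\geq0$. In each case, suppose that there is no such
profile.

(i) Fix the types of bidders $2,\dots,n$, and let $B$ be their total budget. If
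bidder $1$ has type $(t,t)$ with $t\geq B$, then $b_{\max}=t$ and $R^*\geq t$.
She must pay at least $(1-\lambda)t-B$, contrary to Proposition \ref{scales}.

(ii) Let bidder $2$ be passive. Fix the types of bidders $3,\dots,n$, with total
budget $B$. If bidders $1$ and $2$ both have type $(t,2t)$ with $t\geq B$, then
$b_{\max}=t$ and $R^*\geq2t$. Bidder $1$ must pay at least $(2-\lambda)t-B$. She
pays the same when the announcement of bidder $2$ is held fixed, contrary to
Proposition \ref{scales}.

(iii) Let bidder $i$ have type $(1,u)$ with $n-1\leq u\leq n$, and let all
others have type $(1,n)$. Then $R^*=u$ and $b_{\max}=1$, so her payment
satisfies $p_i(u)\geq u-\lambda-(n-1)$. Let $U_i(u)=ux_i(u)-p_i(u)\geq0$.
Truthfulness makes $U_i$ convex and Lipschitz, with $U_i'=x_i$ almost
everywhere. Hence $(U_i(u)/u)'=p_i(u)/u^2$ almost everywhere, and
\[
\frac{U_i(n)}{n}\geq\int_{n-1+\lambda}^{n}\frac{u-\lambda-(n-1)}{n^2}\,du
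=\frac{(1-\lambda)^2}{2n^2}.
\]
When all types are $(1,n)$, the utilities therefore sum to at least
$(1-\lambda)^2/2$, and the revenue is at least $n-\lambda$. Together they cannot
exceed $n$, the value of the supply. So $(1-\lambda)^2\leq2\lambda$, which
forces $\lambda\geq2-\sqrt3$.
\end{proof}

Part (i) shows that the coefficient in Theorem \ref{revenue}(i) is optimal.
Among mechanisms with a passive bidder, both coefficients for Residual Sort-Stop
are optimal as well. The coefficient $2$ in its general guarantee
$R^*-2b_{\max}$ is optimal by part (ii). The coefficient $1$ is optimal however
large the market is: if all types are $(1,n)$, then $R^*=n$, and the bidders who
are not passive can pay at most $n-1$.

\section{Conclusion and Discussion}

With private budgets, the revenue $R^*-b_{\max}$ can be secured
deterministically and in dominant strategies. If no budget exceeds a third of
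$R^*$, it can be secured while allocating every unit and misplacing at most one
bidder.\medskip

Sort-Cut allocates every unit, and its equilibrium bound has no such condition
on the budgets. Our results do not settle whether a truthful mechanism that
allocates every unit can match it when $b_{\max}<R^*<3b_{\max}$. By Theorem
\ref{lower}(ii), such a mechanism could not have a passive bidder. A second
question is the exact cost of truthfulness in large markets. As $R^*/b_{\max}$
grows, our results place the best worst-case loss between
$(2-\sqrt3)\,b_{\max}$ and $b_{\max}$.

\section{Appendix}

\subsection{Proof of Proposition \ref{monotone}}

Write $S(u)$, $L(u)$, and $a(u)$ for $S_i$, $L_i$, and $a_i$ when $i$ announces
the value $u$. None of them depends on her announced budget, and $c_i$ does not
depend on her announcement at all.

Suppose that (A1) holds at $u$ and that $j$ is ranked above $i$. Then
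\begin{equation}\label{twice}
v_j\geq u\geq S(u)+L(u)\geq2b_j .
\end{equation}
In particular, the budget $b$ announced by $i$ counts in
$D_{I\setminus\{j\}}(2b_j)$. So, given (A1), condition (A2) is equivalent to
\begin{equation}\label{cover}
b+D_{I\setminus\{i,j\}}(2b_j)\geq b_j\qquad\text{for all $j$ ranked above $i$.}
\end{equation}

\begin{itemize}
\item \emph{Monotonicity in the budget.} Raising $b$ preserves (A1) and
\eqref{cover}, and does not lower $\min\{b,a(u)\}$.

\item \emph{Monotonicity in the value.} Let $i$ be admitted at $(b,u)$, and let
$u'>u$. The set of bidders above her can only shrink, so (A1) and \eqref{cover}
hold at $u'$. If $L(u')=L(u)$, then $a(u')\geq a(u)$ because $S(u')\leq S(u)$.
If $L(u')<L(u)$, she has passed a bidder with budget $L(u)$, so
$S(u')\leq S(u)-L(u)$. Using (A1) at $u$,
\[
\frac{u'-S(u')}{2}\geq\frac{u-S(u)+L(u)}{2}
\geq\max\Big\{L(u),\frac{u-S(u)}{2}\Big\}.
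\]
Again $a(u')\geq a(u)$.

\item \emph{Part (ii).} If $P_i(b',u)=0$, the claim follows from monotonicity.
Otherwise $i$ is admitted at $(b',u)$ and pays less than $b'$, so
$P_i(b',u)=a(u)\leq b$. Let $j$ be ranked above $i$. By \eqref{twice},
$D_{I\setminus\{i\}}(2b_j)\geq b_j$, and hence $c_i\geq b_j$. Also
$L(u)\geq b_j$. Therefore $b\geq a(u)\geq b_j$, and \eqref{cover} holds. So $i$
is admitted at $(b,u)$, where she again pays $a(u)$.\qed
\end{itemize}

\subsection{Proof of Proposition \ref{feasible}}

We may assume that there is a winner. Let $d$ be a winner with the largest
payment, and write $\beta=p_d$. Let $r$ be the sum and $\gamma$ the largest of
the other winners' payments, with $r=\gamma=0$ if $d$ is the only winner. Thus
$\gamma\leq\min\{r,\beta\}$. Define
\[
K=\max\{r,\beta\}+\gamma,\qquad M=r+2\beta-\gamma .
\]
Then $0<K\leq M$. We show that the winners other than $d$ pay at least $M$ per
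unit, and that this leaves enough of the supply for $d$.

\medskip\noindent\emph{Step 1: every winner has value at least $M$.}
Let $k$ be the last winner. By Proposition \ref{prefix}, the bidders above her
are exactly the other winners, and they pay their budgets. If $k\neq d$, then
(A1) gives
\[
v_k\geq(r+\beta-p_k)+\beta\geq M .
\]
If $k=d$, then $S_k=r$ and $L_k=\gamma$. When $\beta=\gamma$, (A1) gives
$v_k\geq r+\gamma=M$. When $\beta>\gamma$, \eqref{pay} gives
$\beta\leq(v_k-r)/2$, so $v_k\geq r+2\beta\geq M$.

Consequently, a winner who changed her announced value to some $u<M$ would be
ranked below all the other winners.

\medskip\noindent\emph{Step 2: the winners other than $d$.}
Suppose that a winner $i\neq d$ announces a value $u<M$. The budgets above her
sum to at least $r+\beta-p_i\geq r+\beta-\gamma$, and the largest is at least
$\beta$. So (A1) fails, and $P_i(b_i,u)=0$. By \eqref{quantity} and Proposition
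\ref{monotone}(i), $x_i\leq p_i/M$. Hence
\begin{equation}\label{others}
\sum_{i\in I\setminus\{d\}}x_i\leq\frac rM .
\end{equation}

\medskip\noindent\emph{Step 3: the payments of $d$ at lower values.}
Suppose that $d$ announces a value $u<M$ and is admitted. Let $S$ be the sum and
$L$ the largest of the budgets above her. Then $S\geq r$, $L\geq\gamma$, and
$u\geq S+L$.

We first show that $u\geq K$. Clearly $u\geq r+\gamma$. If $u\geq2\beta$, then
also $u\geq\beta+\gamma$. If $u<2\beta$, all other participants with values at
least $2\beta$ are ranked above $d$. Since $\beta\leq c_d$, this gives
$S\geq D_{I\setminus\{d\}}(2\beta)\geq\beta$, and again $u\geq\beta+\gamma$.

Next, set aside a bidder above $d$ whose budget is $L$, if there is anyone above
$d$. The remaining bidders above $d$ include all of the other winners except at
most one, so $S\geq L+r-\gamma$. Hence $u\geq2L+r-\gamma$. It follows that both
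$L$ and $(u-S)/2$ are at most
\[
\ell(u)=\frac{u-r+\gamma}{2}.
\]

We have shown that $P_d(b_d,u)=0$ for $u<K$, and that $P_d(b_d,u)\leq\ell(u)$
for $K\leq u<M$. Therefore
\begin{equation}\label{top}
x_d\leq\int_K^M\frac{\ell(u)}{u^2}\,du+\frac{\beta}{M}.
\end{equation}

\medskip\noindent\emph{Step 4: the integral.}
Put $g=\beta-\gamma$ and $e=\max\{\beta-r,0\}$. Then $K=r+\gamma+e$ and
$M-K=2g-e$. The function $\ell$ is affine, with $\ell(K)=\gamma+e/2$ and
$\ell(M)=\beta$. Its average on $[K,M]$ is
\[
\frac{\beta+\gamma+e/2}{2}\leq\frac{K+e/2}{2}.
\]
Since $\ell$ is increasing and $u^{-2}$ is decreasing, Chebyshev's integral
inequality lets us replace $\ell$ by its average:
\[
\int_K^M\frac{\ell(u)}{u^2}\,du
\leq\frac{K+e/2}{2}\cdot\frac{2g-e}{KM}
=\frac{2Kg-e(K-g)-e^2/2}{2KM}\leq\frac gM .
\]
The last step uses $g\leq\beta\leq K$. Together with \eqref{others} and
\eqref{top}, this yields
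\[
\sum_{i\in I}x_i\leq\frac{r+\beta+g}{M}=1,
\]
as required.\qed

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

Abrams, Z. (2006). Revenue maximization when bidders have budgets.
\emph{Proceedings of SODA}.

Ausubel, L. (2004). An efficient ascending-bid auction for multiple objects.
\emph{American Economic Review} 94, 1452--1475.

Baisa, B. (2018). An efficient auction for budget constrained bidders with
multi-dimensional types. Working paper, Amherst College.

Bhattacharya, S., V. Conitzer, K. Munagala, and L. Xia (2010). Incentive
compatible budget elicitation in multi-unit auctions. \emph{Proceedings of
SODA}. arXiv:0904.3501.

Borgs, C., J. Chayes, N. Immorlica, M. Mahdian, and A. Saberi (2005).
Multi-unit auctions with budget-constrained bidders. \emph{Proceedings of ACM
EC}.

Dobzinski, S., R. Lavi, and N. Nisan (2012). Multi-unit auctions with budget
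limits. \emph{Games and Economic Behavior} 74, 486--503. Preliminary version in
FOCS 2008.

Dobzinski, S., and R. Paes Leme (2014). Efficiency guarantees in auctions with
budgets. \emph{Proceedings of ICALP}. arXiv:1304.7048.

Faltings, B. (2005). A budget-balanced, incentive-compatible scheme for social
choice. \emph{Agent-Mediated Electronic Commerce VI}, Springer.

Green, J., and J.-J. Laffont (1979). \emph{Incentives in Public
Decision-Making}. North-Holland.

Hafalir, I., R. Ravi, and A. Sayedi (2009). Multi-unit auctions with budget
constraints. arXiv preprint.

Hafalir, I., R. Ravi, and A. Sayedi (2012). A near Pareto optimal auction with
budget constraints. \emph{Games and Economic Behavior} 74, 699--708.

Lu, P., and T. Xiao (2015). Improved efficiency guarantees in auctions with
budgets. \emph{Proceedings of ACM EC}. arXiv:1407.8325.

Myerson, R. (1981). Optimal auction design. \emph{Mathematics of Operations
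Research} 6, 58--73.

Nath, S., and T. Sandholm (2016). Efficiency and budget balance in general
quasi-linear domains. arXiv:1610.01443.

Zhang, C., Y. Li, E. Shi, M. Zhang, L. Xia, and Q. Han (2026). Sybil-proofness
of generalized adaptive clinching and implications for blockchain mechanism
design. arXiv:2610.36629.

\endgroup

\end{document}
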